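\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{An elementary proof of a nonexistence theorem for CMC surfaces
in hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Meeks and Ramos:
in a complete hyperbolic 3-manifold of finite volume, every properly
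embedded surface with finite topology and constant mean curvature
$H\geq1$ is compact. The proof rests on the divergence theorem and one
comparison of mean curvatures, and needs no asymptotic description of
the ends.
\end{abstract}

\section{Introduction.}

Proper minimal surfaces in hyperbolic 3-manifolds of finite volume were
studied by Collin, Hauswirth, Mazet and Rosenberg~\cite{chmr,chr2}, and
those of constant mean curvature $H\in(0,1)$ by Meeks and
Ramos~\cite{mr1}. For $H\geq1$, Meeks and Ramos~\cite{mr2} obtained the
following result, of which we give a new proof.

\begin{theorem}\label{main}
Let $N$ be a complete hyperbolic 3-manifold of finite volume. If
$S\subset N$ is a properly embedded surface with finite topology and
constant mean curvature $H\geq1$, then $S$ is compact.
\end{theorem}

The conclusion fails for immersed
surfaces~\cite[Proposition~4.8]{mr1}, and the examples of Adams, Meeks
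and Ramos~\cite{amr} show that it fails for each $H\in[0,1)$.

The proof in~\cite{mr2} relies on the asymptotic classification of
properly embedded annular ends in $\HH$, due to Collin, Hauswirth and
Rosenberg~\cite{chr1} for $H=1$ and to Korevaar, Kusner, Meeks and
Solomon~\cite{kkms} for $H>1$. It also uses the one-sided regular
neighborhoods of Meeks and Tinaglia~\cite{mt}. We use none of these
results, and no bound on the second fundamental form. We show instead
that the surface separates a cusp. This forces an annular end to have
finite area and to lift to $\HH$, where its area must be infinite.

Several ingredients have earlier sources. The barrier argument in
Claim~\ref{sep} is a variant of the one used in~\cite{mr2} for
homotopically nontrivial ends. In~\cite[Section~4.1]{mr1}, area is
bounded for $H<1$ by integrating the Laplacian of the height function
of a cusp, which is then negative. Our main observation,
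Claim~\ref{area}, is that on a separating surface no sign is needed:
the term containing $H$ is controlled by a second use of the divergence
theorem, as in the flux formulas of~\cite{kkms,kks}. The infinite area
of ends of bounded mean curvature in $\HH$ is well known, see
Frensel~\cite[Appendix]{fr}, and is applied to lifted ends
in~\cite[Section~3]{mr1}; we include the usual monotonicity proof.

Meeks and Ramos ask whether properly embedded examples with $H\geq1$
and infinite topology exist. We do not settle this question, but our
argument shows that a connected example in an orientable $N$ would have
finite area and only ends of infinite genus; see Remark~\ref{genus}.

\section{Proof of Theorem~\ref{main}.}

We may assume that $N$ is orientable, since the hypotheses pass to the
preimage of $S$ in the orientation cover. We use the model
$\HH=\{z>0\}$ with metric $g=z^{-2}(dx^2+dy^2+dz^2)$. Outside a compact
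set, $N$ is a finite union of disjoint \emph{cusps}, each the quotient
of a horoball $\{z\geq z_0\}$ by a rank two lattice of horizontal
translations. A surface with $H\geq 1$ is oriented by the unit normal
$n$ in the direction of its mean curvature vector, and $\nabla$,
$\Delta$ denote its intrinsic gradient and Laplacian.

We first deduce the theorem from the following lemma.

\begin{lemma}\label{key}
Let $E$ be a connected surface with compact, nonempty boundary and
constant mean curvature $H\geq1$, properly embedded in a cusp $\cC_0$.
Then $[\partial E]=0$ in $H_1(\cC_0;\Z)$, and $E$ has finite area.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
If $S$ is noncompact, it has an end
$E\cong\mathbb{S}^1\times[0,\infty)$, which by properness we may take
inside a cusp $\cC_0$. Since $\partial E$ generates $\pi_1(E)$ and
$\pi_1(\cC_0)$ is abelian, Lemma~\ref{key} shows that
$\pi_1(E)\to\pi_1(\cC_0)$ is trivial. Thus $E$ lifts isometrically to a
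noncompact, properly embedded surface $\wt E\subset\HH$ with compact
boundary. By the lemma, $\wt E$ has finite area.

Let $p\in\wt E$ be at distance greater than $1$ from $\partial\wt E$ in
$\HH$, let $\rho$ be the distance to $p$ in $\HH$, and put
$A(r)=\Area(\wt E\cap\{\rho\leq r\})$. From
$\Hess(\cosh\rho)=(\cosh\rho)\,g$ we get
$\Delta\cosh\rho\geq2-2H\sinh\rho$. The divergence theorem and the
coarea formula give, for almost every $r\in(0,1)$,
\[
(2-2H\sinh r)\,A(r)\leq\sinh r\int_{\wt E\cap\{\rho=r\}}|\nabla\rho|
\leq A'(r)\sinh r.
\]
So the nondecreasing function $\log A$ has derivative at least
$2/\sinh r-2H$ almost everywhere. Hence $e^{2Hr}A(r)/\tanh^2(r/2)$ is
nondecreasing. Its limit at $r=0$ is $4\pi$, and so
$A(1)\geq4\pi e^{-2H}\tanh^2(1/2)$, independently of $p$. As $\wt E$ is
unbounded, there are infinitely many disjoint unit balls centered at
such points $p$. Thus $\wt E$ has infinite area, a contradiction.
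\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
By Sard's theorem, there is a smaller cusp $\cC\subset\cC_0$, disjoint
from $\partial E$, whose boundary torus $T$ is transverse to $E$. After
a dilation, $\cC=B/\Gamma$, where $B=\{z\geq1\}$ and $\Gamma$ is a
lattice of horizontal translations. Every component of $E\cap\cC$ meets
$T$, because $E$ is connected. Since $E\cap T$ is a compact 1-manifold,
there are finitely many such components. Let $\Sigma$ be any one of
them, so that $\partial\Sigma=\Sigma\cap T$.

\begin{claim}\label{sep}
$\Sigma$ separates $\cC$.
\end{claim}

Let $\wt\Sigma\subset B$ be the full preimage of $\Sigma$. For
$p\in B\setminus\wt\Sigma$, let $w(p)\in\Z$ be the signed number of
times that a path from a fixed base point to $p$ crosses $\wt\Sigma$,
where crossings in the direction of $n$ count positively. This is well
defined because $B$ is simply connected and $\wt\Sigma$ is proper, with
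boundary in $\partial B$. Translations in $\Gamma$ preserve $\wt\Sigma$
and $n$. Therefore $\phi(v)=w(p+v)-w(p)$ does not depend on $p$ and
defines a homomorphism $\phi\colon\Gamma\to\Z$.

Suppose that $\Sigma$ does not separate. Then some loop in $\cC$
crosses $\Sigma$ exactly once, so $\phi\neq0$. After a rotation about
the $z$-axis, $\phi$ is the restriction to $\Gamma$ of the linear
function $ax$, for some $a>0$. The function $w-ax$ is
$\Gamma$-invariant and is bounded near each point of $B$, so it is
bounded on the slab $\{1\leq z\leq2\}$. Let $F\subset B$ be the closure
of $\{w\leq0\}$. It follows that $F$ contains a point $p$ with
$z(p)>1$, and that $x$ is bounded above on $F\cap\partial B$. After a
horizontal translation,
\begin{equation}\label{half}
F\cap\partial B\subset\{x<0\}.
\end{equation}
Note that, in $\{z>1\}$, the boundary of $F$ consists of sheets of
$\wt\Sigma$, along which $n$ points out of $F$.

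For $r\geq0$, consider the closed Euclidean ball
\[
D_r=\{x^2+y^2+z^2-1\leq2rx+r^2(z-1)\},
\]
with center $(r,0,r^2/2)$ and radius $\sqrt{1+r^4/4}$. The defining
inequality shows that $D_0\cap B=\{(0,0,1)\}$, that
$D_r\cap\partial B\subset\{x\geq0\}$ for all $r$, and that $p\in D_r$
for large $r$. By~\eqref{half} and compactness, there is a first $r>0$
for which $D_r$ meets $F$, and any point $q\in D_r\cap F$ has $z(q)>1$.
The interior of this ball misses $F$. Hence $\partial D_r$ is tangent
to $\wt\Sigma$ at $q$, and near $q$ the ball lies on the side to which
$n$ points. Comparing second fundamental forms at $q$, we see that $H$
is at most the hyperbolic mean curvature of $\partial D_r$ for the
inward normal. For a Euclidean sphere, this is the height of the center
divided by the radius. Thus
\[
H\leq\frac{r^2/2}{\sqrt{1+r^4/4}}<1,
\]
a contradiction which proves Claim~\ref{sep}.

\medskip

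Since $\Sigma$ is connected, $\cC\setminus\Sigma$ has exactly two
components. Let $W$ be the closure of the one for which $n$ is the
outward normal.

\begin{claim}\label{area}
$\Area(\Sigma)\leq\Length(\partial\Sigma)+2H\Area(T)$.
\end{claim}

The function $t=\log z$ on $\cC$ has unit gradient $\xi=z\,\partial_z$
and Hessian $dt^2-g$. Writing $\nu=g(\xi,n)$ on $\Sigma$, we obtain
\[
\operatorname{div}\xi=-2,\qquad
\Delta t=|\nabla t|^2-2+2H\nu\leq-1+2H\nu.
\]
Let $s>0$ be a regular value of $t|_\Sigma$, and let $\Sigma_s$ and
$W_s$ be the compact parts of $\Sigma$ and $W$ where $t\leq s$. The
outward conormal derivative of $t$ along $\partial\Sigma_s$ is positive
where $t=s$, and is at least $-1$ where $t=0$. The divergence theorem
on $\Sigma_s$ therefore gives
\begin{equation}\label{surface}
-\Length(\partial\Sigma)\leq\int_{\Sigma_s}\Delta t
\leq-\Area(\Sigma_s)+2H\int_{\Sigma_s}\nu.
\end{equation}
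The divergence theorem for $\xi$ on $W_s$ gives
\[
\int_{\Sigma_s}\nu
=\Area(W\cap T)-\Area(W\cap\{t=s\})-2\Vol(W_s)\leq\Area(T).
\]
Substituting in~\eqref{surface} and letting $s\to\infty$ proves
Claim~\ref{area}.

\medskip

Finally, $E$ is the union of the compact surface
$E\setminus\operatorname{Int}(\cC)$ and the finitely many components
$\Sigma$, so its area is finite. This compact surface also shows that
$\partial E$ is homologous in $\cC_0$ to the sum of the cycles
$\partial\Sigma$. Each $\partial\Sigma$ is, up to sign, the oriented
boundary of the corresponding compact domain $W\cap T$. Hence
$[\partial E]=0$, and Lemma~\ref{key} is proved.
\end{proof}

\begin{remark}\label{genus}
Let $N$ be orientable, and let $S\subset N$ be a connected, properly
embedded surface with constant mean curvature $H\geq1$ and arbitrary
topology. Then \emph{$S$ has finite area, and each of its ends has
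infinite genus}.

Indeed, $S$ is the union of a compact surface and finitely many
surfaces as in Lemma~\ref{key}, so its area is finite. An end of finite
genus would have a planar representative $E$, contained in a cusp
$\cC_0$ and bounded by a single curve. Any simple closed curve $\gamma$
in the interior of $E$ separates $E$, and Lemma~\ref{key}, applied to
the side not containing $\partial E$, gives $[\gamma]=0$ in
$H_1(\cC_0;\Z)$. Such curves generate $H_1(E;\Z)$, so $E$ lifts to
$\HH$. As in the proof of Theorem~\ref{main}, the lift has infinite
area, which is impossible.
\end{remark}

\end{document}
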